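\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\eit}{e^{it\Delta}}
\newcommand{\Rap}{{\rm RapDec}(R)}

\begin{document}

\title{A sharp inverse Strichartz estimate in $\ZR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\|f\|_{L^2(\ZR^n)}=1$, and let $A$ be the $L^{2(n+2)/n}$ norm of $e^{it\Delta}f$. We prove that $f$ has inner product $\gtrsim A^s$ with a single wave packet whenever $s>n+2$. No exponent $s<n+2$ works. We also find the optimal exponent in the weighted $\ell^p$ decoupling inequality in every dimension, a problem left open by Kim. Both results come from refined Strichartz estimates and a two-ends argument.
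\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger evolution
$$\eit f(x)=(2\pi)^{-n}\int_{\ZR^n}e^{i(x\cdot\xi-t|\xi|^2)}\widehat f(\xi)\,d\xi$$
obeys the Strichartz inequality
\begin{equation}\label{str}
\|\eit f\|_{L^q(\ZR^{n+1})}\lesssim\|f\|_2,\qquad q=\frac{2(n+2)}{n}.
\end{equation}
We keep this meaning of $q$ throughout. Both sides of \eqref{str} are invariant under the group $G$ of unitary operators
\begin{equation}\label{group}
gf(x)=e^{i\omega}\lambda^{n/2}e^{i\xi_0\cdot x}\big(e^{-i\lambda^2t_0\Delta}f\big)(\lambda(x-x_0)),
\end{equation}
where $\lambda>0$, $x_0,\xi_0\in\ZR^n$ and $t_0,\omega\in\ZR$. Fix a Schwartz function $\phi$ with $\|\phi\|_2=1$ and with $\widehat\phi$ supported in the unit ball. The functions $g\phi$ are the wave packets, and we set
$$\|f\|_*=\sup_{g\in G}|\langle f,g\phi\rangle|.$$
Any other nonzero Schwartz function, such as a Gaussian, gives an equivalent norm.

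An \emph{inverse Strichartz inequality} is a bound of the form
\begin{equation}\label{inv}
\|\eit f\|_{L^q(\ZR^{n+1})}\le C_\beta\|f\|_2^{1-\beta}\|f\|_*^{\beta}\qquad\text{for all }f\in L^2(\ZR^n).
\end{equation}
It says that a solution with a large Strichartz norm must contain a large wave packet. The problem studied here is to find how large $\beta$ can be.

\begin{theorem}\label{thm-main}
Let $n\ge1$. Inequality \eqref{inv} holds for $0<\beta<\frac1{n+2}$, and it fails for $\beta>\frac1{n+2}$.
\end{theorem}

\noindent We do not decide the endpoint $\beta=\frac1{n+2}$.

Inequalities of this type go back to Bourgain \cite{B98} and Moyua--Vargas--Vega \cite{MVV} for $n=2$. They underlie the profile decompositions of Merle--Vega \cite{MV}, Carles--Keraani \cite{CK} and B\'egout--Vargas \cite{BV}, and through these the theory of the mass-critical nonlinear Schr\"odinger equation. In general dimension the known proofs rest on Tao's bilinear restriction theorem \cite{T03}. The best exponent that we know of in the literature is that of Killip and Visan \cite[Propositions 4.24 and 4.25]{KV}, whose argument gives \eqref{inv} for $\beta<\frac1{(n+1)(n+2)}$. (Their test function has a sharp frequency cutoff, and smoothing it costs a logarithm.) Interpolation between the bilinear theorem and the trivial $L^\infty$ bound leads at best to $\frac2{(n+1)(n+2)}$. This is the right exponent only when $n=1$.

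We prove a local estimate first. We write $B_R$ for the ball of radius $R$ about the origin in $\ZR^{n+1}$.

\begin{theorem}\label{thm-loc}
For every $\eps>0$, every $R\ge1$ and every $f$ with $\widehat f$ supported in the unit ball,
$$\|\eit f\|_{L^q(B_R)}\le C_\eps R^\eps\|f\|_2^{\frac{n+1}{n+2}}\|f\|_*^{\frac1{n+2}}.$$
\end{theorem}

The same argument settles a question about decoupling on small sets. Let $d=n+1$, and let $S\subset\ZR^d$ be a compact strictly convex $C^2$ hypersurface with curvature $\sim1$. Cover its $R^{-1}$-neighborhood by finitely overlapping boxes $\theta$ of dimensions $R^{-1/2}\times\cdots\times R^{-1/2}\times R^{-1}$.

\begin{theorem}\label{thm-dec}
Let $2\le p\le q=\frac{2(d+1)}{d-1}$, and let
$$\alpha(p)=\min\Big\{\frac{d+1}{2d}\Big(\frac1p-\frac1q\Big),\ \frac12-\frac1p\Big\}.$$
Suppose that $\widehat{f_\theta}$ is supported in $\theta$. Then for every measurable $Y\subset B_R$ and every $\eps>0$,
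\begin{equation}\label{wdec}
\Big\|\sum_\theta f_\theta\Big\|_{L^p(Y)}\le C_\eps R^\eps\big(|Y|R^{-d}\big)^{\alpha(p)}R^{\frac{d-1}2(\frac12-\frac1p)}\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}.
\end{equation}
\end{theorem}

Such inequalities were introduced by Gan and Wu \cite{GW}. Kim \cite{Kim} proved \eqref{wdec} with $\frac1{d-1}(\frac12-\frac1p)$ in place of $\frac12-\frac1p$. He also showed that no exponent larger than our $\alpha(p)$ is possible, by testing on a single wave packet and on a sum that focuses at a point. This left open the case $d\ge3$, $2<p<\frac{2(d^2+2d-1)}{d^2+1}$, which Theorem \ref{thm-dec} closes.

We now sketch the proof of Theorem \ref{thm-loc}. Let $\|f\|_2=1$ and $\sigma=\|f\|_*$. By considering level sets, we have to show that for every $Y\subset B_R$,
\begin{equation}\label{goal}
\int_Y|\eit f|^2\lessapprox(\sigma|Y|)^{\frac2{n+2}}.
\end{equation}
Here $U\lessapprox V$ means that $U\le C_\eps R^\eps V$ for every $\eps>0$.

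The key idea comes from the work of Du, Guth and Li \cite{DGL} on the Schr\"odinger maximal function. Using the decoupling theorem of Bourgain and Demeter \cite{BD}, they showed that the Strichartz inequality improves on a set which is spread out relative to the wave packets of the solution. We use this idea in the form given to it in \cite{GIOW,CIW,DORZ}. If every tube in the wave packet decomposition meets $Y$ in measure at most $m$, then $\int_Y|\eit f|^2\lessapprox m^{2/(n+2)}$. We take $m\approx\sigma|Y|$ and call the remaining tubes \emph{heavy}. Only the heavy tubes can violate \eqref{goal}.

Suppose that a tube is heavy in two distant places. Two distant points essentially determine a tube, so there are at most about $(|Y|/m)^2\approx\sigma^{-2}$ such tubes. Each of them carries $L^2$ mass at most $\sigma^2$, and so we can afford them. If a tube is heavy in only one place, we pass to shorter tubes in that place. This dichotomy is Wolff's two-ends argument \cite{W}, and the count is Bourgain's bush argument \cite{B91}. Wang and Wu \cite{WW} combined two-ends estimates with refined decoupling in their work on the restriction conjecture.

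The usual next step would be to apply an inductive hypothesis to the sum of the one-ended wave packets. That does not work here, because discarding wave packets can make $\|f\|_*$ much larger. Instead we keep one threshold $m$ at all scales, and we always measure the wave packets of the \emph{original} solution. A short heavy tube interacts only with long tubes that are also heavy. This lets us show, by induction on the scale, that the total mass of the heavy wave packets stays bounded.

The example that limits $\beta$ is a solution which is as spread out as possible. Take $f$ to be a sum of $\sim R^n$ unit bumps with random signs, filling a ball of radius $R$. Then $\sigma\approx R^{-n/2}$, and \eqref{goal} is sharp for $Y=B_R$. The details are in Section \ref{sec-ex}.

\section{Main inductive theorem}

Theorems \ref{thm-loc} and \ref{thm-dec} follow from one weighted $L^2$ estimate, in which the hypothesis is imposed scale by scale.

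Let $h\in C^2(\ZR^n)$ have a definite Hessian, with all eigenvalues $\sim1$ in absolute value. All scales $r$ and $R$ are powers of $4$. By a \emph{cube at scale $r$} we mean a dyadic cube $\tau\subset[-2,2]^n$ of side $r^{-1/2}$. Cubes at scale $R$ are denoted by $\theta$. A function on $\ZR^{n+1}$ is \emph{adapted to $\tau$} if its Fourier transform is supported in
$$\{(\xi,s):\ \xi\in C\tau,\ |s-h(\xi)|\le C/r\},$$
for a fixed constant $C$.

\begin{theorem}\label{thm-ind}
Let $F=\sum_\theta F_\theta$, where $F_\theta$ is adapted to $\theta$ and $\sum_\theta\|F_\theta\|_2^2\le RA^2$. For a cube $\tau$ put $F_\tau=\sum_{\theta\subset\tau}F_\theta$. Let $Y\subset B_R$ and $\Lambda>0$. Suppose that
\begin{equation}\label{hyp}
r^{n/4}\,\|F_\tau\|_\infty\,|Y|\le\Lambda^{\frac{n+2}2}A
\end{equation}
for every scale $r$ with $\max(1,\Lambda)\le r\le R$ and every cube $\tau$ at scale $r$. Then
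$$\int_Y|F|^2\lessapprox\Lambda A^2 .$$
\end{theorem}

Before using it, we record a simple fact. Let $\psi$ be a Schwartz function, and put $\phi_{y,\eta}(x)=e^{i\eta\cdot x}\phi(x-y)$. Then $\psi=(2\pi)^{-n}\int\langle\psi,\phi_{y,\eta}\rangle\phi_{y,\eta}\,dy\,d\eta$, and the coefficient is integrable. Hence
\begin{equation}\label{test}
|\langle f,g\psi\rangle|\le C_\psi\|f\|_*\qquad\text{for all }g\in G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
Let $\|f\|_2=1$, $\sigma=\|f\|_*\le1$ and $h(\xi)=-|\xi|^2$. We may assume that $R$ is a large power of $4$. Let $\varphi_\tau$ be the convolution of $1_\tau$ with a fixed smooth mollifier at scale $R^{-1/2}$. Then $\varphi_\tau=\sum_{\theta\subset\tau}\varphi_\theta$ and $\|\check\varphi_\tau\|_1\lesssim(\log R)^n$. Take a Schwartz function $\eta$ with $|\eta|\ge1$ on $[-1,1]$ and with $\widehat\eta$ compactly supported, and set
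$$F_\theta=\eta(t/R)\,\eit\varphi_\theta(D)f.$$
We can take $A\sim1$.

Let $\tilde\varphi_\tau$ be a standard bump at scale $r^{-1/2}$ which equals $1$ on the support of $\varphi_\tau$. Each value of $\eit\tilde\varphi_\tau(D)f$ has the form $r^{-n/4}\langle f,g\psi\rangle$ for one fixed $\psi$. By \eqref{test},
$$\|F_\tau\|_\infty\lesssim(\log R)^nr^{-n/4}\sigma.$$
So \eqref{hyp} holds with $\Lambda\sim((\log R)^n\sigma|Y|)^{2/(n+2)}$, and Theorem \ref{thm-ind} gives \eqref{goal}.

If $Y$ is the subset of $B_R$ where $|\eit f|\sim H$, then \eqref{goal} reads $H|Y|^{1/q}\lessapprox\sigma^{1/(n+2)}$. We have $|\eit f|\lesssim\sigma$ everywhere, and the values $H\le R^{-n-1}\sigma$ contribute $O(\sigma)$. So only $O(\log R)$ dyadic values of $H$ need to be summed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
After splitting $S$ into $O(1)$ pieces and rotating, we may assume that $S$ lies in the graph of a function $h$ as above, and that the $f_\theta$ are adapted to cubes at scale $R$. Normalize so that $\sum\|f_\theta\|_p^p=1$. Put $N=R^{n/2}$ and $y=|Y|R^{-d}$.

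We use the tubes $T\in\bT_\theta$ and the partition of unity $\chi_T$ from Section \ref{sec-wp}. Here $|T|=R^d/N$. Let $b_T=\||\chi_T|^{1/2}f_\theta\|_\infty$. By the locally constant property, $\sum_Tb_T^p|T|\lesssim1$. The terms $\chi_Tf_\theta$ with $b_T\le R^{-100d}$ are harmless, since $\alpha(p)\le1/p$. We sort the other terms into $O(\log R)$ classes with $b_T\sim b$. Fix a class, consisting of $W$ tubes, and let $F_\theta=b^{-1}\sum\chi_Tf_\theta$, summed over the tubes of this class in $\bT_\theta$. Then
$$\|F_\theta\|_\infty\lesssim1,\qquad\sum_\theta\|F_\theta\|_s^s\lesssim W|T|\quad\text{for }s\ge2.$$
Let $Y_H$ be the subset of $Y$ where $|F|\sim H$. We may assume that $R^{-100d}\le H\lesssim N$, and it suffices to prove that
\begin{equation}\label{level}
H^p|Y_H|\lessapprox y^{p\alpha(p)}N^{p/2-1}W|T|.
\end{equation}
For $p=2$ this is orthogonality. For $p=q$ it follows from the decoupling theorem \cite{BD}.

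Next take $p=p_*:=\frac{2(3n+4)}{3n+2}$, which is where the two terms in the definition of $\alpha(p)$ agree. We apply Theorem \ref{thm-ind} with $A^2\sim WN$. The triangle inequality gives $\|F_\tau\|_\infty\lesssim(R/r)^{n/2}$. So for $r\ge\Lambda$, the left side of \eqref{hyp} is $\lesssim N\Lambda^{-n/4}|Y_H|$. Thus \eqref{hyp} holds with $\Lambda\sim(N|Y_H|^2/W)^{2/(3n+4)}$, and we get $H^2|Y_H|\lessapprox\Lambda WN$. Raising this to the power $p_*/2$ and using $|T|^n=N^{n+2}$, we find
$$H^{p_*}|Y_H|\lessapprox\big(|Y_H|/|T|\big)^{\frac2{3n+2}}W|T|\le(Ny)^{p_*/2-1}W|T|.$$
This is \eqref{level} for $p_*$. The function $p\alpha(p)$ is affine on $[2,p_*]$ and on $[p_*,q]$. So the remaining cases of \eqref{level} follow by taking geometric means.
\end{proof}

Sections \ref{sec-wp}--\ref{sec-heavy} contain the proof of Theorem \ref{thm-ind}. In Section \ref{sec-eps} we pass from Theorem \ref{thm-loc} to Theorem \ref{thm-main}.

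\section{Wave packet decomposition}\label{sec-wp}

Fix a small $\eps>0$, let $\delta=\eps^2$, and let $K\sim R^\eps$ be a power of $4$. We may assume that $R$ is large, so that $K\ge R^{20\delta}$. Constants in $O(\cdot)$ exponents depend only on $n$, and other implicit constants may depend on $\eps$. We write $\Rap$ for a quantity which is $O(R^{-j})$ for every $j$.

Let $\tau$ be a cube at scale $r\le R$, with center $c(\tau)$. In the coordinates
\begin{equation}\label{coord}
(x+t\nabla h(c(\tau)),\,t)
\end{equation}
we tile $\ZR^{n+1}$ by products of a dyadic cube of side $r^{1/2}$ and a dyadic interval of length $r$. The tiles form the set $\bT_\tau$ of \emph{tubes at scale $r$}. We write $\tau(T)=\tau$ for $T\in\bT_\tau$. Note that $|T|=r^{(n+2)/2}$. Dilates of a tube are taken about its center, and we put $T^*=R^{10\delta}T$.

By Poisson summation there is a partition of unity $\sum_{T\in\bT_\tau}\chi_T=1$, in which $\chi_T$ is a Schwartz bump for $T$ whose Fourier transform is supported in the box dual to $T$. If $U$ is adapted to $\tau$, then so is $\chi_TU$, with a larger constant. Also, $\widehat U$ is supported in a translate of a bounded dilate of the dual box. So $U$ is reproduced by convolution with a modulated bump of the same shape as $T$. This gives the locally constant property, which we use in the form
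\begin{equation}\label{lc}
|T|\sup_{R^\delta T}|U|^2\lesssim\int_{R^{2\delta}T}|U|^2+\Rap\|U\|_2^2 .
\end{equation}

We need to compare two consecutive scales $r$ and $r'=r/K$. Let $\tau'$ be a cube at scale $r'$. In the coordinates \eqref{coord} for $\tau'$, we group the tubes of $\bT_{\tau'}$ into \emph{bundles} $\Sigma$. A bundle is the product of a dyadic cube of side $r^{1/2}$ and a dyadic interval of length $r'$. Thus $|\Sigma|=r^{n/2}r'$. For a tube $T$ at scale $r$, we write
$$T\sim\Sigma\qquad\text{if}\qquad\tau(T)\subset\tau'\quad\text{and}\quad R^\delta T\cap R^{4\delta}\Sigma\ne\emptyset.$$

\begin{lemma}\label{lem-nest}
If $T\sim\Sigma$ and $T'$ is one of the tubes in $\Sigma$, then $(T')^*\subset T^*$. Moreover, for a given $T$ and a given time interval of length $r'$, at most $R^{O(\delta)}$ bundles over that interval satisfy $T\sim\Sigma$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)\in R^\delta T\cap R^{4\delta}\Sigma$ and $(x,t)\in(T')^*$. Then $|t-t_0|\le R^{10\delta}r'\le r$, and
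$$|x-x_0+(t-t_0)\nabla h(c(\tau'))|\lesssim R^{4\delta}r^{1/2}+R^{10\delta}(r')^{1/2}\lesssim R^{4\delta}r^{1/2}.$$
Since $|\nabla h(c(\tau'))-\nabla h(c(\tau(T)))|\lesssim(r')^{-1/2}$, replacing $\tau'$ by $\tau(T)$ changes the left side by $O(R^{10\delta}(r')^{1/2})=O(r^{1/2})$. Hence $(x,t)\in T^*$. So $\Sigma\subset T^*$, and the second claim follows by comparing volumes over the given interval.
\end{proof}

\section{Contribution from the light tubes}\label{sec-light}

The following theorem is the refined Strichartz estimate of \cite{DGL} in its general form. It is Theorem 4.2 of \cite{GIOW}, and it was also observed by Du and Zhang.

\begin{theorem}[Refined decoupling]\label{thm-rd}
Let $\bW$ be a finite set of tubes at scale $r\le R$. For $T\in\bW$ let $U_T=\chi_TU_{\tau(T)}$, where $U_\tau$ is adapted to $\tau$ and $\|U_\tau\|_\infty\le R^{O(1)}$. Suppose that the norms $\|U_T\|_q$ are comparable. Let $X\subset B_{CR}$ be a union of $r^{1/2}$-cubes, each of which meets at most $M$ of the sets $R^\delta T$. Then
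$$\Big\|\sum_{T\in\bW}U_T\Big\|_{L^q(X)}\lesssim R^{O(\eps)}M^{\frac1{n+2}}\Big(\sum_{T\in\bW}\|U_T\|_q^q\Big)^{1/q}+\Rap.$$
\end{theorem}

In \cite{GIOW} the set $X$ lies in a ball of radius $r$. The version above follows by summing over such balls, since $R^\delta T$ meets only $R^{O(\delta)}$ of them. For $r\le R^\eps$ the triangle inequality suffices.

We need the following weighted consequence. It is essentially in \cite{CIW} and \cite{DORZ}, and we include the short proof.

\begin{lemma}\label{lem-light}
Let $Y\subset B_R$ and $m\ge1$. Let $\bW$ be a set of tubes at scale $r$ with $|Y\cap T^*|\le m$ for all $T\in\bW$. If $U_\tau$ is adapted to $\tau$ for each cube $\tau$ at scale $r$, then
$$\int_Y\Big|\sum_{T\in\bW}\chi_TU_{\tau(T)}\Big|^2\lesssim R^{O(\eps)}m^{\frac2{n+2}}\,r^{-1}\sum_\tau\|U_\tau\|_2^2 .$$
\end{lemma}

\begin{proof}
Normalize so that $\sum_\tau\|U_\tau\|_2^2=r$. Let $U_T=\chi_TU_{\tau(T)}$ and $b_T=|T|^{-1/q}\|U_T\|_q$. Bernstein's inequality gives $b_T^2|T|\lesssim\|U_T\|_2^2$, so $r^{n/2}\sum_Tb_T^2\lesssim1$. We may discard the tubes for which $R^\delta T$ misses $Y$, and then those with $b_T\le R^{-100n}$. At the cost of a power of $\log R$, we may then assume that $b_T\sim b$ for all $T\in\bW$.

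For dyadic $M\ge1$, let $Y_M$ be the part of $Y$ lying in the lattice $r^{1/2}$-cubes which meet $\sim M$ of the sets $R^\delta T$. The rest of $Y$ contributes $\Rap$. A cube which meets $R^\delta T$ lies in $T^*$, so
$$M|Y_M|\lesssim\sum_{T\in\bW}|Y\cap T^*|\le m\,\#\bW.$$
By H\"older's inequality and Theorem \ref{thm-rd}, up to a $\Rap$ error,
$$\int_{Y_M}\Big|\sum_TU_T\Big|^2\lesssim R^{O(\eps)}(M|Y_M|)^{\frac2{n+2}}\,b^2(\#\bW\,|T|)^{\frac n{n+2}}\lesssim R^{O(\eps)}m^{\frac2{n+2}}\,b^2r^{n/2}\,\#\bW.$$
Since $b^2r^{n/2}\#\bW\lesssim1$, summing over $M$ finishes the proof.
\end{proof}

We now begin the proof of Theorem \ref{thm-ind}. Normalize so that $A=1$. By orthogonality $\|F\|_2^2\lesssim R$, and so the theorem holds if $\Lambda\ge R$. Since $\widehat F$ is supported in a set of measure $O(1/R)$, we also have $\|F\|_\infty\lesssim1$. If $\Lambda\le1$, then \eqref{hyp} at scale $1$ gives
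$$\int_Y|F|^2\lesssim\|F\|_\infty|Y|\lesssim\Lambda^{(n+2)/2}\le\Lambda.$$
From now on we assume that $1<\Lambda<R$.

Set
$$m=(K^2\Lambda)^{\frac{n+2}2}.$$
A tube $T$, at any scale, is \emph{heavy} if $|Y\cap T^*|>m$, and \emph{light} otherwise. Let $\bH_i$ be the set of heavy tubes at scale $r_i=R/K^i$. A heavy tube has $|T^*|>m$, and therefore
\begin{equation}\label{bottom}
\bH_i\ne\emptyset\quad\Longrightarrow\quad r_i\ge K\Lambda.
\end{equation}
Let $I$ be the first index with $\bH_I=\emptyset$. By \eqref{bottom}, $r_I\ge1$ and $I=O(1/\eps)$. We define
$$a_T=\sup_{R^\delta T}|F_{\tau(T)}|,\qquad E_i=r_i^{n/2}\sum_{T\in\bH_i}a_T^2 .$$
The number $E_i$ is the mass of the heavy wave packets of $F$ at scale $r_i$.

\begin{proposition}\label{prop-tel}
We have $\int_Y|F|^2\lesssim R^{O(\eps)}\Lambda\big(1+\sum_{i<I}E_i\big)$.
\end{proposition}

\begin{proof}
Let $F^i=\sum_{T\in\bH_i}\chi_TF_{\tau(T)}$. Since $F^I=0$,
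$$F=(F-F^0)+\sum_{i<I}(F^i-F^{i+1}).$$
The function $F-F^0$ is a sum over the light tubes at scale $R$. By Lemma \ref{lem-light}, it contributes at most $R^{O(\eps)}\Lambda$.

Fix $i<I$, and write $r=r_i$ and $r'=r_{i+1}$. For a cube $\tau'$ at scale $r'$, let $U_{\tau'}$ be the sum of the terms of $F^i$ with $\tau(T)\subset\tau'$. This function is adapted to $\tau'$. Orthogonality in $\tau$ and the decay of $\chi_T$ give
\begin{equation}\label{massU}
\sum_{\tau'}\|U_{\tau'}\|_2^2\lesssim\sum_{T\in\bH_i}|T|a_T^2+\Rap=rE_i+\Rap.
\end{equation}

Let $T'\in\bT_{\tau'}$ be heavy. The difference $F_{\tau'}-U_{\tau'}$ is the sum of $\chi_TF_{\tau(T)}$ over the light tubes $T$ at scale $r$ with $\tau(T)\subset\tau'$. For such a tube, $R^\delta T$ is disjoint from $R^\delta T'$. Indeed, otherwise Lemma \ref{lem-nest} would give $(T')^*\subset T^*$, and $T$ would be heavy. Hence
$$\chi_{T'}U_{\tau'}=\chi_{T'}F_{\tau'}+\Rap.$$
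There are $R^{O(1)}$ heavy tubes, and $F^i=\sum_{T'}\chi_{T'}U_{\tau(T')}$, where the sum is over all tubes at scale $r'$. Therefore
$$F^i-F^{i+1}=\sum_{T'\text{ light}}\chi_{T'}U_{\tau(T')}+\Rap.$$
By Lemma \ref{lem-light} and \eqref{massU}, this term contributes at most $R^{O(\eps)}\Lambda(KE_i+1)$.
\end{proof}

\section{Heavy tubes: one-ended and two-ended terms}\label{sec-heavy}

It remains to bound the masses $E_i$. By \eqref{lc}, $E_0\lesssim R^{O(\delta)}$. The inductive step is the following.

\begin{proposition}\label{prop-heavy}
For $i<I$ we have $E_{i+1}\lesssim R^{O(\delta)}E_i+R^{O(\eps)}$.
\end{proposition}

The loss which multiplies $E_i$ is only $R^{O(\delta)}$, and there are $O(1/\eps)$ steps. Since $\delta=\eps^2$, we conclude that $E_i\lesssim R^{O(\eps)}$ for all $i$. Together with Proposition \ref{prop-tel}, this proves Theorem \ref{thm-ind}.

\begin{proof}
Write $r=r_i$ and $r'=r_{i+1}$. Call a bundle \emph{active} if it contains a heavy tube at scale $r'$. There are $R^{O(1)}$ active bundles, so we may omit $\Rap$ errors.

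Let $\Sigma$ be an active bundle belonging to the cube $\tau'$. By \eqref{lc},
$$\sum_{T'\subset\Sigma}|T'|a_{T'}^2\lesssim R^{O(\delta)}\int_{R^{3\delta}\Sigma}|F_{\tau'}|^2 .$$
Choose a Schwartz bump $\chi$ for $R^{3\delta}\Sigma$, with $|\chi|\ge1$ on that set and with $\widehat\chi$ supported in the dual box. On this box $|\xi|\lesssim r^{-1/2}$. So the functions $\chi F_\tau$, for the cubes $\tau\subset\tau'$ at scale $r$, have finitely overlapping Fourier supports. It follows that
$$\int_{R^{3\delta}\Sigma}|F_{\tau'}|^2\lesssim\sum_{\tau\subset\tau'}\int_{R^{4\delta}\Sigma}|F_\tau|^2\lesssim R^{O(\delta)}|\Sigma|\sum_{T\sim\Sigma}a_T^2 .$$
By Lemma \ref{lem-nest}, every $T\sim\Sigma$ is heavy. Let $\nu(T)$ be the number of active bundles $\Sigma$ with $T\sim\Sigma$. We sum over $\Sigma$ and divide by $r'$. Since $|\Sigma|=r^{n/2}r'$, we obtain
\begin{equation}\label{rec}
E_{i+1}\lesssim R^{O(\delta)}\,r^{n/2}\sum_{T\in\bH_i}\nu(T)\,a_T^2 .
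\end{equation}

We say that $T$ is \emph{two-ended} if two of the bundles counted by $\nu(T)$ lie over time intervals at distance at least $R^{11\delta}r'$. Otherwise $T$ is \emph{one-ended}. By Lemma \ref{lem-nest}, we always have $\nu(T)\lesssim R^{O(\delta)}K$, and for a one-ended tube $\nu(T)\lesssim R^{O(\delta)}$. So the one-ended tubes contribute at most $R^{O(\delta)}E_i$ to \eqref{rec}.

Now let $T$ be two-ended. By Lemma \ref{lem-nest}, $T^*$ contains $(T_1')^*$ and $(T_2')^*$ for two heavy tubes $T_1'$ and $T_2'$, and these two sets are separated in time by at least $r'$. Hence the set of pairs
$$\big((x_1,t_1),(x_2,t_2)\big)\in(Y\cap T^*)^2\quad\text{with}\quad|t_1-t_2|\ge r'$$
has measure at least $m^2$. For any such pair,
$$\Big|\frac{x_1-x_2}{t_1-t_2}+\nabla h(c(\tau(T)))\Big|\lesssim R^{10\delta}Kr^{-1/2}.$$
The map $\nabla h$ is bi-Lipschitz. So a given pair allows $R^{O(\delta)}K^n$ cubes $\tau$, and $R^{O(\delta)}$ tubes for each cube. Thus the number of two-ended tubes is at most $R^{O(\eps)}|Y|^2/m^2$, and their contribution to \eqref{rec} is at most
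$$R^{O(\eps)}\,r^{n/2}\max_\tau\|F_\tau\|_\infty^2\,\frac{|Y|^2}{m^2}.$$
By \eqref{bottom}, hypothesis \eqref{hyp} applies at scale $r$. Since $m^2\ge\Lambda^{n+2}$, the last expression is at most $R^{O(\eps)}$.
\end{proof}

\section{Removing the loss $R^\eps$}\label{sec-eps}

In this section we deduce \eqref{inv} from Theorem \ref{thm-loc}. We use the known fact \cite{KV} that \eqref{inv} holds for some exponent $\beta_0\in(0,1)$. It allows us to replace $f$ by a sum of polynomially many wave packets. We then group these packets by the covering argument from Tao's $\eps$-removal lemma \cite{T99}, carried out in the group $G$. Below, $c>0$ and $C$ depend only on $n$.

\subsection{Two lemmas}
For $g$ as in \eqref{group}, put
$$L_g(x,t)=(\lambda(x-x_0-2t\xi_0),\lambda^2(t-t_0)),\qquad|g|=\max(2,\lambda,\lambda^{-1},|x_0|,|\xi_0|,|t_0|).$$
Then $|\eit gf|=\lambda^{n/2}|\eit f|\circ L_g$. The parameters of products and inverses, other than the phase, are polynomials in $\lambda^{\pm1},x_0,\xi_0,t_0$. So there is a constant $C_0$ with
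\begin{equation}\label{tri}
|gg'|\le(|g||g'|)^{C_0},\qquad|g^{-1}|\le|g|^{C_0}.
\end{equation}
We also recall that for a Schwartz function $\psi$,
\begin{equation}\label{disp}
|\eit\psi(x)|\le C_\psi(1+|x|+|t|)^{-n/2},
\end{equation}
where $C_\psi$ involves finitely many seminorms of $\psi$.

\begin{lemma}\label{lem-decay}
If $\psi_1,\psi_2$ are Schwartz functions with compact Fourier supports, then $|\langle g\psi_1,\psi_2\rangle|\lesssim|g|^{-c}$.
\end{lemma}

\begin{proof}
Write $|g|=s^{C}$, where we may assume that $s$ is large. Plancherel's theorem gives the bound $\min(\lambda,\lambda^{-1})^{n/2}$, so we may assume that $s^{-1}\le\lambda\le s$. If $|\xi_0|\ge s^2$, the Fourier supports are disjoint. Otherwise $|x_0|+|t_0|\ge s^C$. In this case we insert the bound
$$|g\psi_1(x)|\lesssim\lambda^{n/2}(1+\lambda|x-x_0|+\lambda^2|t_0|)^{-n/2},$$
which follows from \eqref{disp}, and use the decay of $\psi_2$.
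\end{proof}

Fix a smooth radial function $\zeta$ which equals $1$ on $\{|\xi|\le1/2\}$ and is supported in the unit ball. A \emph{cutoff} is a Fourier multiplier with symbol $\zeta((\xi-\xi_1)/s)$, for some $\xi_1\in\ZR^n$ and $s>0$. Conjugation by elements of $G$ takes cutoffs to cutoffs.

\begin{lemma}\label{lem-tail}
Let $P$ be a cutoff or the identity, and let $\rho\ge2$. Then, uniformly in $P$,
$$\|\eit P\phi\|_\infty\lesssim1,\qquad\|\eit P\phi\|_{L^q(\ZR^{n+1}\setminus B_\rho)}\lesssim\rho^{-c}.$$
\end{lemma}

\begin{proof}
The first bound holds because $\widehat\phi\in L^1$. Let $c'>0$ be small. If $s\le\rho^{-c'}$, then $\|P\phi\|_2\lesssim s^{n/2}$, and we apply \eqref{str}. In the other cases, \eqref{disp} holds for $P\phi$ with constant $O(\rho^{Cc'})$. The norm of $(1+|x|+|t|)^{-n/2}$ in $L^q(\ZR^{n+1}\setminus B_\rho)$ is $O(\rho^{-1/q})$, which gives the claim.
\end{proof}

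\subsection{Proof of \eqref{inv}}
Let $\|f\|_2=1$ and $\sigma=\|f\|_*$. By \eqref{str} we may assume that $\sigma$ is small.

\emph{Step 1. Reduction to finitely many wave packets.} Let $\kappa=\sigma^{1/\beta_0}$. Starting from $f'=f$, as long as there is a $g$ with $|\langle f',g\phi\rangle|>\kappa$, we replace $f'$ by $f'-\langle f',g\phi\rangle g\phi$. Each step lowers $\|f'\|_2^2$ by more than $\kappa^2$. So after at most $D:=\kappa^{-2}$ steps we have $\|f'\|_*\le\kappa$. Then $\|\eit f'\|_q\lesssim\sigma$, by \eqref{inv} for $\beta_0$. Replacing $f$ by $f-f'$, we may therefore assume that
$$f=\sum_{j=1}^Jc_jg_j\phi,\qquad|c_j|\le1,\quad J\le D,\quad\|f\|_2\le2,\quad\|f\|_*\le2\sigma.$$

Let $\lambda_j$ and $\xi_j$ be the scale and the frequency of $g_j$. We order the terms so that $\lambda_1\ge\lambda_2\ge\cdots$. Let $\rho=D^{C_1}$, with $C_1$ so large that $D^2\rho^{-c}\le\sigma$ for the constants $c$ that occur below. Put
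$$u=\eit f,\qquad\Omega_j=L_{g_j}^{-1}(B_\rho),\qquad\Omega_j'=\Omega_j\setminus\bigcup_{i<j}\Omega_i.$$
By Lemma \ref{lem-tail}, the $L^q$ norm of $u$ outside $\bigcup_j\Omega_j'$ is $O(\sigma)$.

\emph{Step 2. Frequency localization.} We claim that if the symbol of a cutoff $P$ equals $1$ on the ball $\{|\xi-\xi_j|\le\rho^{n+2}\lambda_j\}$, then
\begin{equation}\label{floc}
\|u-Pu\|_{L^q(\Omega_j')}\lesssim J\rho^{-c}.
\end{equation}
Consider one term $v_i=\eit(1-P)g_i\phi$. By Lemma \ref{lem-tail}, $|v_i|\lesssim\lambda_i^{n/2}$, and the $L^q$ norm of $v_i$ outside $\Omega_i$ is $O(\rho^{-c})$. If $i<j$, then $\Omega_i$ misses $\Omega_j'$, and we are done.

If $i\ge j$, then $\lambda_i\le\lambda_j$. So $v_i=0$ unless $|\xi_i-\xi_j|\ge\rho^{n+2}\lambda_j/2$. In that case $\Omega_i\cap\Omega_j$ lies over a time interval of length $\lesssim\rho\lambda_i^{-1}/|\xi_i-\xi_j|$. Its time slices have measure $\lesssim(\rho/\lambda_j)^n$. Hence
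$$\int_{\Omega_i\cap\Omega_j}|v_i|^q\lesssim\lambda_i^{n+2}|\Omega_i\cap\Omega_j|\lesssim\rho^{-1}.$$
This proves \eqref{floc}.

\emph{Step 3. Clusters.} Let $k$ be a large integer. Set $D_0=\rho$ and $D_{l+1}=D_l^{C_2}$, where $C_2\ge2C_0$ will be chosen depending only on $n$. Let
$$\mathcal I(j,s)=\{i:\ |g_j^{-1}g_i|\le s\}.$$
Define $l(j)$ to be the least $l\ge0$ with $\#\mathcal I(j,D_{l+1})\le D^{(l+1)/k}$. Since $J\le D$, we have $l(j)<k$. By minimality, $\#\mathcal I(j,D_{l(j)})\ge D^{l(j)/k}$. This also holds when $l(j)=0$, because $j\in\mathcal I(j,D_0)$.

Fix $l<k$. Among the indices $j$ with $l(j)=l$, choose a maximal set $\mathcal A$ for which the sets $\mathcal I(a,D_l)$, $a\in\mathcal A$, are disjoint. By maximality and \eqref{tri}, we can assign every $j$ with $l(j)=l$ to some $a\in\mathcal A$ with $|g_a^{-1}g_j|\le D_l^C$.

We say that $b\in\mathcal A$ is \emph{near} $a$ if $|g_a^{-1}g_b|\le D_{l+1}^{1/(2C_0)}$. In that case $\mathcal I(b,D_l)\subset\mathcal I(a,D_{l+1})$, by \eqref{tri}. These sets are disjoint, and each has at least $D^{l/k}$ elements. So
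\begin{equation}\label{near}
\text{at most $D^{1/k}$ elements of $\mathcal A$ are near any given $a\in\mathcal A$.}
\end{equation}

\emph{Step 4. The local pieces.} Let $\tilde g_a$ be $g_a$ composed on the right with the dilation by $\lambda=D_l^{C}$. If this $C$ is large enough, there is an $R$ with $D_l\le R\le D_l^{C'}$, where $C'=C'(n)$, such that the following holds for every $j$ assigned to $a$:
\begin{itemize}
\item $L_{\tilde g_a}(\Omega_j)\subset B_R$;
\item with $P=\zeta(-2i\nabla)$, the cutoff $\tilde g_aP\tilde g_a^{-1}$ satisfies the hypothesis of \eqref{floc}.
\end{itemize}
Let $\chi(x)=\zeta(x/(20R))$, and define
$$Q_a=\chi P\tilde g_a^{-1},\qquad f_a=\zeta(-i\nabla)Q_af.$$
Then $\widehat{f_a}$ is supported in the unit ball. Both the cutoffs and multiplication by $\chi$ are averages of elements of $G$ against measures of bounded mass. Hence $\|f_a\|_*\lesssim\sigma$.

For $|t|\le R$, the kernel of $\eit\zeta(-i\nabla)$ decays rapidly at distances beyond $5R$. So on $B_R$ we have $\eit P\tilde g_a^{-1}f=\eit f_a+\Rap$. Combining this with \eqref{floc} and Theorem \ref{thm-loc}, we get
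\begin{equation}\label{sum}
\|u\|_{L^q(\bigcup_{l(j)=l}\Omega_j')}\lesssim R^\eps\sigma^{\frac1{n+2}}\Big(\sum_{a\in\mathcal A}\|Q_af\|_2^{\frac{2(n+1)}n}\Big)^{1/q}+\sigma.
\end{equation}

\emph{Step 5. Almost orthogonality.} Let $\psi$ be the convolution kernel of $P$, and let $\pi_x$ denote translation by $x$. Then $Q_af(x)=\chi(x)\langle f,\tilde g_a\pi_x\psi\rangle$. So the kernel of $Q_aQ_b^*$ is
$$\chi(x)\chi(y)\langle\tilde g_b\pi_y\psi,\tilde g_a\pi_x\psi\rangle.$$
By Lemma \ref{lem-decay} and \eqref{tri}, it follows that $\|Q_aQ_b^*\|\lesssim D_l^{C}|g_a^{-1}g_b|^{-c}$. The constants $c$ and $C$ here do not depend on $C_2$. We choose $C_2$ so large that this norm is $\lesssim1/J$ whenever $b$ is not near $a$. For near pairs we use $\|Q_aQ_b^*\|\lesssim1$. By \eqref{near} and Schur's test,
$$\sum_{a\in\mathcal A}\|Q_af\|_2^2\lesssim D^{1/k}.$$

We insert this in \eqref{sum}, note that $\frac{2(n+1)}n\ge2$, and sum over $l<k$. Since $R\le D^{C(k)}$, where $C(k)$ depends only on $k$ and $n$, we obtain
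$$\|u\|_q\lesssim_{k,\eps}D^{\,\eps C(k)+1/k}\,\sigma^{\frac1{n+2}}.$$
Recall that $D=\sigma^{-2/\beta_0}$. Taking first $k$ large and then $\eps$ small, we get \eqref{inv} for every $\beta<\frac1{n+2}$. \qed

\section{Sharpness of the exponent}\label{sec-ex}

Let $\psi$ be a Schwartz function with compact Fourier support whose integer translates are orthonormal. With independent random signs $\omega_v$, put
$$f(x)=R^{-n/2}\sum_{v\in\mathbb Z^n,\ |v|\le R}\omega_v\,\psi(x-v).$$
Then $\|f\|_2\sim1$. For $|t|\le R$, at least half of the $L^2$ mass of $\eit f$ lies in $\{|x|\le CR\}$. So for every choice of signs, H\"older's inequality gives
\begin{equation}\label{lower}
\|\eit f\|_q\gtrsim R^{\frac12}R^{-(n+1)(\frac12-\frac1q)}=R^{-\frac n{2(n+2)}}.
\end{equation}

If $|g|\ge R^C$ with $C$ large, then $|\langle f,g\phi\rangle|\le R^{-n}$, by Lemma \ref{lem-decay} and \eqref{tri}. The remaining wave packets $g\phi$ have an $R^{-n}$-net in $L^2$ with $R^{O(1)}$ elements. For each fixed $g$, Bessel's inequality shows that $\langle f,g\phi\rangle$ is a Rademacher sum of variance at most $R^{-n}$. By Hoeffding's inequality and a union bound over the net, some choice of signs satisfies
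$$\|f\|_*\lesssim R^{-n/2}(\log R)^{1/2}.$$
Comparing this with \eqref{lower} and letting $R\to\infty$, we see that \eqref{inv} forces $\beta\le\frac1{n+2}$. This completes the proof of Theorem \ref{thm-main}.

\begin{thebibliography}{99}

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.

\bibitem{B91} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. 1 (1991), 147--187.

\bibitem{B98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. 1998, 253--283.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, arXiv:2302.11877.

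\bibitem{CK} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007), 33--62.

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\ZR^2$}, Ann. of Math. 186 (2017), 607--640.

\bibitem{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, \emph{Weighted refined decoupling estimates and application to Falconer distance set problem}, preprint, 2023.

\bibitem{GW} S. Gan and S. Wu, \emph{A weighted decoupling inequality and its application to the maximal Bochner--Riesz problem}, arXiv:2403.05017.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

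\bibitem{Kim} J. Kim, \emph{Weighted decoupling estimates and the Bochner--Riesz means}, arXiv:2406.03741.

\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not. 1998, 399--425.

\bibitem{MVV} A. Moyua, A. Vargas and L. Vega, \emph{Restriction theorems and maximal operators related to oscillatory integrals in $\ZR^3$}, Duke Math. J. 96 (1999), 547--574.

\bibitem{T99} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999), 363--375.

\bibitem{T03} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003), 1359--1384.

\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{W} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana 11 (1995), 651--674.

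\end{thebibliography}

\end{document}
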